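\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\req}{\varrho_{\rm eq}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sa}{\mathsf a}
\newcommand{\sr}{\mathsf r}
\newcommand{\sy}{\mathsf y}

\begin{document}
\title{The quantum Euler equations of Degond and Ringhofer are well-posed in dimension one and ill-posed in higher dimensions}
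\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quantum Euler equations obtained by minimizing the von Neumann entropy under local constraints of density, current and energy. On the torus and in any dimension, we show that this closure is well defined near every smooth quantum Maxwellian, with Lagrange multipliers that depend analytically on the constraints. The resulting system is locally well-posed in dimension one. In every dimension $d\ge2$ it is ill-posed, whatever loss of derivatives is allowed, and for data arbitrarily close to thermal equilibrium. As a consequence, the fluid limit of the quantum Liouville--BGK equation cannot hold with uniform Sobolev bounds. The instability comes from a degenerate dispersion relation that has no classical counterpart.
\end{abstract}

\section{Introduction}

Degond and Ringhofer proposed in \cite{DR} to derive quantum fluid equations by the entropy closure that Levermore had developed for classical gases \cite{Lev}. At the kinetic level, a density operator $\varrho$ obeys the Liouville--BGK equation
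\begin{equation}\label{BGK}
\partial_t\varrho+i[H,\varrho]=\frac1\tau\big(\req(m[\varrho])-\varrho\big),\qquad H=-\frac12\Delta+V .
\end{equation}
Here $m[\varrho]=(n,j,k)$ collects the local density, current and kinetic energy of $\varrho$, and the local equilibrium $\req(m)$ solves
\begin{equation}\label{min}
\min\big\{S(\varrho):\ \varrho\ge0,\ m[\varrho]=m\big\},\qquad S(\varrho)=\Tr(\varrho\log\varrho-\varrho).
\end{equation}
Formally, $\req(m)$ is a \emph{quantum Maxwellian} $e^{-\lambda}$, where $\lambda$ is a second order differential operator whose coefficients are the Lagrange multipliers. Taking moments in \eqref{BGK} and letting $\tau\to0$ leads to the \emph{quantum Euler equations}
\begin{equation}\label{QE}
\left\{
\begin{array}{l}
\partial_tn+\nabla\cdot j=0,\\[1mm]
\partial_tj+\nabla\cdot\Pi-\frac14\nabla\Delta n+n\nabla V=0,\\[1mm]
\partial_tk+\nabla\cdot Q+j\cdot\nabla V=0,
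\end{array}\right.
\end{equation}
in which the stress $\Pi$ and the energy flux $Q$ are those of $\req(m)$. They are nonlocal and implicit functions of $m$. The classical version of \eqref{QE} is the compressible Euler system. It is symmetric hyperbolic, hence locally well-posed, because it has a convex entropy. The quantum system has a convex entropy too, and the question is whether it also defines an evolution.

Most rigorous work so far concerns the static problem \eqref{min}. With the density as the only constraint, and the free energy in place of $S$, the minimizer was characterized by M\'ehats and Pinaud in dimension one \cite{MP1} and by Duboscq and Pinaud in $\mathbb R^d$ \cite{DP2}. The current constraint is treated in \cite{MP2}. With all three constraints, Duboscq and Pinaud proved existence and uniqueness in dimension one \cite{DP1}, and then addressed $\mathbb R^d$ \cite{DP4}. They showed in \cite{DP3} that the one-dimensional minimizer solves a self-consistent eigenvalue problem, with an inverse temperature that is known to be bounded and nonnegative.

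For the dynamics, the results of \cite{MP3} on \eqref{BGK} and of \cite{Pin} on its diffusion limit are one-dimensional and involve only the density constraint. The structure of \eqref{QE} and of its isothermal variant was analyzed formally in \cite{DGM1,DGM2}. The large literature on Madelung-type systems, see e.g.\ \cite{AM}, deals with local closures and does not apply. We know of no result on the Cauchy problem for \eqref{QE}, in any dimension.

We prove three results on the torus. First, in any dimension, \eqref{min} is solved by a quantum Maxwellian with regular multipliers for all $m$ in an open set that contains the moments of every smooth quantum Maxwellian. This gives a meaning to \eqref{QE}. Second, \eqref{QE} is locally well-posed when $d=1$. Third, and this is our main result, \eqref{QE} is ill-posed when $d\ge2$. There are data converging to thermal equilibrium in $C^\infty$ whose solutions either fail to exist or become arbitrarily large in a fixed Sobolev norm in arbitrarily short times. This happens for $V=0$, and also for layered potentials with any sufficiently small value of the Planck constant.

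The mechanism is the following. A classical Maxwellian has the same kinetic temperature in all directions, but a quantum Maxwellian does not. Let $g_1$ and $g_2$ be its kinetic temperatures in the directions $x_1$ and $x_2$. Below the de Broglie length, the anisotropy couples temperature and vorticity into waves whose frequency is proportional to $(g_1-g_2)\xi_1\xi_2$ when $|\xi_1|\gg|\xi_2|$. Where $g_1-g_2$ changes sign, such a wave is compressed exponentially fast, at a rate proportional to $|\xi_2|$. The entropy controls its size, but none of its derivatives.

Degenerate dispersion was identified as a source of ill-posedness by Jeong and Oh for Hall magnetohydrodynamics \cite{JO}, see also \cite{CJO,JO2}. We borrow from them the idea of testing a hypothetical solution against a degenerating wave packet. We combine it with the relative entropy method \cite{Daf,Yau}. The main difficulty in our setting is that the equation is not explicit, so that the unstable waves have to be extracted from the closure itself. In dimension one we use a weighted energy of the type introduced for Korteweg fluids in \cite{BDD}.

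Section \ref{prelim} sets up the function spaces. The results and the plan of the proof are in Section \ref{main}, and the proofs in Section \ref{proofs}. Two lemmas on quantum Maxwellians, used throughout, are proved in the Appendix.

\section{Preliminaries}\label{prelim}

\paragraph{Notation.} We work on $\Omega=(\mathbb R/\ell\mathbb Z)^d$. The Planck constant, the mass and a reference temperature are set to one, so that $\ell$ is the size of the domain in units of the de Broglie length. The potential $V$ is smooth and real, and $H_0=-\frac12\Delta$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and the inner product of $\ell^2$ is $\langle\cdot,\cdot\rangle$. Both products are antilinear on the left. Sobolev indices are integers, and
$$s_0=d+3,\qquad s_1=s_0+2,\qquad s_*=4s_1 .$$

\paragraph{Moments and multipliers.} For a density operator $\varrho=\sum_p\rho_p|\phi_p\rangle\langle\phi_p|$, we form the $\ell^2$-valued function $\Psi=(\sqrt{\rho_p}\,\phi_p)_p$. Differential operators act on $\Psi$ componentwise. The moments and fluxes of $\varrho$ are
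\begin{gather*}
n=|\Psi|^2,\qquad j=nu=\im\langle\Psi,\nabla\Psi\rangle,\qquad k=\tfrac12|\nabla\Psi|^2,\\
\Pi_{ll'}=\re\langle\partial_l\Psi,\partial_{l'}\Psi\rangle,\qquad Q=\tfrac12\sum_l\im\langle\partial_l\Psi,\nabla\partial_l\Psi\rangle .
\end{gather*}
They are linear in $\varrho$. The kinetic temperature in the direction $x_l$ is
\begin{equation}\label{defg}
g_l=\frac{\Pi_{ll}}n-u_l^2-\frac{(\partial_ln)^2}{4n^2}=\frac{|\pi\partial_l\Psi|^2}{n},
\end{equation}
where $\pi(x)$ is the orthogonal projection of $\ell^2$ onto $\Psi(x)^\perp$. We identify a triple of real multipliers $(a,b,\beta)$ with the symmetric operator
\begin{equation}\label{deflam}
\lambda=-\tfrac12\nabla\cdot\beta\nabla-i\big(b\cdot\nabla+\tfrac12(\nabla\cdot b)\big)+a .
\end{equation}
Then $\Tr(\lambda\varrho)=(\lambda,m[\varrho])$, where $(\lambda,m)=\int_\Omega(an+b\cdot j+\beta k)\,dx$.

\paragraph{Function spaces.} Let $\cD^r$ be the complex Banach space of operators $P=\sum_{|\alpha|\le2}c_\alpha\partial^\alpha$ such that the coefficients of $P$ and of its formal adjoint belong to $H^{r-1}$. The sum of the $H^{r-1}$ norms of all these coefficients is denoted by $\|P\|_r$. The operators \eqref{deflam} form a real subspace $X^r$ of $\cD^r$, on which
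$$\|\lambda\|_r\simeq\|a\|_{H^{r-1}}+\|b\|_{H^{r-1}}+\|\nabla\cdot b\|_{H^{r-1}}+\|\beta\|_{H^r}.$$
By the Hodge decomposition, the dual of $X^{-r}$ is the space $Y^r$ of real triples $m=(n,j,k)$ with
$$\|m\|_{Y^r}=\|n\|_{H^{r+1}}+\|j\|_{H^r}+\|\operatorname{curl}j\|_{H^r}+\|k\|_{H^r}<\infty .$$
It lies between $(H^{r+1})^{d+2}$ and $(H^r)^{d+2}$. A \emph{smooth quantum Maxwellian} is an operator $e^{-\lambda}$ with $\lambda\in X^\infty=\bigcap_rX^r$ and $\beta>0$.

Finally, $\cK^s$ is the space of operators $K$ such that $(1-\Delta)^{(s+1)/2}K(1-\Delta)^{(s+1)/2}$ is trace class. Such an operator can be written
\begin{equation}\label{svd}
K=\sum_p|f_p\rangle\langle h_p|,\qquad \sum_p\|f_p\|_{H^{s+1}}\|h_p\|_{H^{s+1}}=\|K\|_{\cK^s}.
\end{equation}
The curl of the current involves only first derivatives of $f_p$ and $h_p$. Hence, for $s>d/2$, the map $K\mapsto m[K]$ is bounded from $\cK^s$ to the complexification of $Y^s$. Also, $K\mapsto[H,K]$ is bounded from $\cK^s$ to $\cK^{s-2}$.

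\paragraph{The equations.} Set
$$\fm(\lambda)=m[e^{-\lambda}],\qquad \cF(\lambda)=m\big[-i[H,e^{-\lambda}]\big].$$
When $\req(m)=e^{-\lambda}$, the system \eqref{QE} reads $\partial_tm=\cF(\lambda)$ with $m=\fm(\lambda)$. We have
\begin{equation}\label{weak}
(\mu,\cF(\lambda))=\Tr\big(i[H,\mu]e^{-\lambda}\big)\quad\text{for }\mu\in X^\infty,\qquad\text{and}\qquad(\lambda,\cF(\lambda))=0 .
\end{equation}
The last identity follows by computing the trace in an eigenbasis of $\lambda$. The linearization involves the Bogoliubov--Kubo--Mori form
\begin{equation}\label{defG}
G_P(w,\mu)=\int_0^1\Tr\big(e^{-tP}we^{-(1-t)P}\mu\big)\,dt=-\frac d{d\sigma}\Tr\big(\mu e^{-P-\sigma w}\big)\Big|_{\sigma=0},
\end{equation}
where the second equality is Duhamel's formula. The form $G_P$ is symmetric.

\begin{remark}\label{shift}
Adding a constant to $\lambda$ multiplies $e^{-\lambda}$, its moments and its fluxes by the same positive number. This is a symmetry of \eqref{min} and \eqref{QE}. When working near a smooth quantum Maxwellian $e^{-\lambda_0}$, we may therefore assume that $\lambda_0\ge2$ as an operator.
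\end{remark}

The constants $c$ and $C$ are positive and may change from one occurrence to the next.

\section{Main results}\label{main}

The first theorem defines the closure.

\begin{theorem}\label{thclos}
Let $d\ge1$, $s\ge s_0$, and let $e^{-\lambda_0}$ be a smooth quantum Maxwellian. Then $\fm$ is an analytic diffeomorphism from a neighborhood of $\lambda_0$ in $X^s$ onto a neighborhood $\cV^s$ of $\fm(\lambda_0)$ in $Y^s$. For $m\in\cV^s$, problem \eqref{min} has the unique solution $\req(m)=\exp(-\fm^{-1}(m))$. The map $\req$ is analytic from $\cV^s$ to $\cK^s$.
\end{theorem}

Since the minimizer is unique, the inverses given by different choices of $\lambda_0$ and $s$ agree. Let $\cO\subset Y^{s_1}$ be the union of the sets $\cV^{s_1}$ over all $\lambda_0$. We call \emph{solution} on $[0,T]$ a function $m\in C([0,T];Y^{s_1})$ that satisfies \eqref{QE} on every time interval on which it belongs to $\cO$. We impose nothing at other times, so the next theorem covers any way of extending the closure outside $\cO$. It is our main result.

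\begin{theorem}\label{thmain}
Let $d\ge2$, and assume one of the following:
\begin{enumerate}
\item[(i)] $V=0$, and $\ell>0$ is arbitrary;
\item[(ii)] $V(x)=V_0(x_1/\ell)$, where $V_0$ is smooth and $1$-periodic, $V_0''$ has a simple zero, and $\ell$ is large enough depending on $V_0$.
\end{enumerate}
Then there are moments $m_\nu$ of smooth quantum Maxwellians, and times $T_\nu\to0$, such that $m_\nu\to m[e^{-H}]$ in $C^\infty(\Omega)$ as $\nu\to\infty$, and every solution on $[0,T_\nu]$ with $m(0)=m_\nu$ satisfies
$$\sup_{0\le t\le T_\nu}\|m(t)\|_{Y^{s_*}}\ge\nu .$$
\end{theorem}

Thus, however large $r$ is and however small $T$ is, there is no neighborhood of thermal equilibrium in $H^r$ whose elements all generate solutions on $[0,T]$ with a common bound in $H^{s_*+1}$. In case (ii), $\ell\to\infty$ is the semiclassical limit. The system is therefore ill-posed for all small $\hbar>0$, although its formal limit at $\hbar=0$ is well-posed.

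The situation is the opposite in dimension one.

\begin{theorem}\label{th1d}
Let $d=1$, $s\ge7$, and let $m_0$ be the moments of a smooth quantum Maxwellian. There are $T>0$ and a neighborhood of $m_0$ in $Y^s$ such that every datum in this neighborhood generates a unique solution in $L^\infty(0,T;Y^s)$. These solutions stay in $\cO$, are uniformly bounded in $Y^s$, and depend on the datum in a Lipschitz way for the norm of $Y^{s-1}$.
\end{theorem}

The ill-posedness appears only in the fluid limit. Indeed, conjugation by $e^{-itH}$ is a strongly continuous group on $\cK^s$, and $\varrho\mapsto\req(m[\varrho])$ is locally Lipschitz by Theorem \ref{thclos}. So, for fixed $\tau$, Duhamel's formula and the contraction principle solve \eqref{BGK} locally in time in $\cK^s$, for data with moments in $\cV^s$. This cannot be made uniform in $\tau$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thmain}, fix $\nu$. Suppose that, along a sequence $\tau\to0$, equation \eqref{BGK} has solutions $\varrho^\tau\in C([0,T_\nu];\cK^{s_*})$ with $\varrho^\tau(0)=\req(m_\nu)$. Then
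$$\liminf_{\tau\to0}\ \sup_{0\le t\le T_\nu}\|\varrho^\tau(t)\|_{\cK^{s_*}}\ge c\nu,$$
with $c$ independent of $\nu$.
\end{corollary}

Some questions are left open. Theorem \ref{thclos} is local and does not describe the range of $\fm$. Theorem \ref{thmain} excludes a bounded flow, but it does not exhibit a single datum without any solution. It does not cover the isothermal model of \cite{DGM2}.

\paragraph{Outline of the proof.} Let $d\ge2$ and $V=V(x_1)$. We call \emph{layered state} an operator
\begin{equation}\label{layer}
\lambda_*=H_0+iv(x_1)\partial_2+A(x_1),
\end{equation}
with $v$ and $A$ smooth and real. Its kinetic temperatures \eqref{defg} depend only on $x_1$. We say that $\lambda_*$ is \emph{degenerate} if it is stationary, that is $\cF(\lambda_*)=0$, and if the anisotropy
$$\gamma=g_1-g_2$$
has a simple zero. Such states exist near equilibrium.

\begin{proposition}\label{propdeg}
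In case (ii) of Theorem \ref{thmain}, the equilibrium $\lambda_*=H$ is degenerate. In case (i), there are degenerate layered states that converge to $H_0$ in $X^r$ for every $r$.
\end{proposition}

The central step is that every degenerate state is unstable. In the next two statements, $\xi$ is a large element of $\frac{2\pi}\ell\mathbb N$, and the constants do not depend on $\xi$.

\begin{theorem}\label{thinst}
Let $\lambda_*$ be degenerate and $m_*=\fm(\lambda_*)$. There are times $T_\xi=C_*\xi^{-1/2}$ and moments $m_\xi$ of smooth quantum Maxwellians such that $\|m_\xi-m_*\|_{Y^r}=O(e^{-\sqrt\xi/2})$ for every $r$, and every solution on $[0,T_\xi]$ with datum $m_\xi$ satisfies
$$\sup_{0\le t\le T_\xi}\|m(t)-m_*\|_{Y^{s_*}}>e^{\sqrt\xi/4}.$$
\end{theorem}

To prove it, we first use the relative entropy to show that $\|m(t)-m_*\|_{Y^0}$ keeps its initial size. We then pair $m(t)-m_*$ with an approximate solution of the linearized equation. The pairing is almost conserved, while the approximate solution tends to zero in $X^{-1}$. This forces $m(t)$ to be large. The approximate solution is given below, where $G_*=G_{\lambda_*}$.

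\begin{proposition}\label{propwave}
Let $\lambda_*$ be degenerate. There are $C_*>0$ and smooth maps $\mu:[0,T_\xi]\to X^\infty$, with $T_\xi=C_*\xi^{-1/2}$, such that for all $t\in[0,T_\xi]$, $r\ge0$ and $w\in X^{s_1}$,
\begin{gather}
c\le\|\mu(t)\|_0\le C,\qquad\|\partial_t\mu(t)\|_0\le C\xi,\qquad\|\mu(0)\|_r\le C_r\exp(C_r\xi^{1/3}),\label{wa}\\
\|\mu(T_\xi)\|_{-1}\le Ce^{-3\sqrt\xi/2},\label{wb}\\
\big|G_*\big(\partial_t\mu+i[H,\mu],w\big)\big|\le C\xi^{1/3}\|w\|_0 .\label{wc}
\end{gather}
\end{proposition}

Theorem \ref{thclos} relies only on the Appendix, and we use it freely in the other proofs.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{thmain} and Corollary \ref{cor}}

By Proposition \ref{propdeg} and the continuity of $\fm$, there is for each $\nu$ a degenerate state whose moments are within $1/\nu$ of $m[e^{-H}]$ in $Y^\nu$. Apply Theorem \ref{thinst} to it, with $\xi$ so large that $\|m_\xi-m_*\|_{Y^\nu}\le1/\nu$, $T_\xi\le1/\nu$ and $e^{\sqrt\xi/4}\ge\nu+\|m_*\|_{Y^{s_*}}$. Then $m_\nu=m_\xi$ and $T_\nu=T_\xi$ have the properties stated in Theorem \ref{thmain}.

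For the corollary, suppose that $\|\varrho^\tau(t)\|_{\cK^{s_*}}\le R$ on $[0,T_\nu]$ along a subsequence, and let $m^\tau=m[\varrho^\tau]$. The collision term has zero moments, so $\partial_tm^\tau=m[-i[H,\varrho^\tau]]$ is bounded in $Y^{s_*-2}$. By Ascoli's theorem, a further subsequence converges in $C([0,T_\nu];Y^{s_1})$ to some $m$ with $\|m(t)\|_{Y^{s_*}}\le CR$.

On a compact interval where $m(t)\in\cO$, we have $\req(m^\tau)\to\req(m)$ uniformly in $\cK^{s_1}$. Moreover,
$$\req(m^\tau)-\varrho^\tau=\tau\big(\partial_t\varrho^\tau+i[H,\varrho^\tau]\big)\longrightarrow0$$
as distributions in time with values in $\cK^{s_0}$. Hence $\partial_tm=m[-i[H,\req(m)]]$ on this interval. So $m$ is a solution, and Theorem \ref{thmain} gives $CR\ge\nu$. \qed

\subsection{Proof of Theorem \ref{thinst}}

Fix a small open ball $\cU$ of $X^{s_1}$ centered at $\lambda_*$. By Theorem \ref{thclos} and Lemmas \ref{lemA} and \ref{lemB}, we can choose it so that the following holds.
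\begin{itemize}
\item The ball $\cU$ lies in the neighborhoods of Theorem \ref{thclos} for $s=s_0$ and $s=s_1$, and in the ball concentric with $\cB$ of half the radius, where $\cB$ is given by Lemma \ref{lemA} for $s=s_1$.
\item The maps $\fm,\cF:\cU\to Y^0$ have bounded second derivatives.
\item For $\lambda\in\cU$ and $w\in X^0$,
\begin{equation}\label{coer}
c\|w\|_0^2\le G_\lambda(w,w)\le C\|w\|_0^2 .
\end{equation}
\item For $\lambda_*+w\in\cU$,
\begin{equation}\label{equiv}
\|\fm(\lambda_*+w)-m_*\|_{Y^0}\le C\|w\|_0,\qquad\|w\|_{s_1}\le C\|\fm(\lambda_*+w)-m_*\|_{Y^{s_1}} .
\end{equation}
\end{itemize}

\paragraph{Step 1: Relative entropy.} Let $m(t)=\fm(\lambda(t))$ be a solution with $\lambda(t)=\lambda_*+w(t)\in\cU$ on an interval $[0,t_1)$. The equation shows that $m$ is $C^1$ in time with values in $Y^{s_0}$, so $w$ is $C^1$ with values in $X^{s_0}$. The entropy of $e^{-\lambda}$ relative to $e^{-\lambda_*}$ is
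$$\mathcal E=\Tr e^{-\lambda_*}-\Tr e^{-\lambda}-(w,m)=\int_0^1\sigma\,G_{\lambda_*+\sigma w}(w,w)\,d\sigma\simeq\|w\|_0^2 .$$
By \eqref{weak},
$$\frac{d\mathcal E}{dt}=-(w,\cF(\lambda))=(\lambda_*,\cF(\lambda))=f(1),\qquad f(\sigma)=(\lambda_*,\cF(\lambda_*+\sigma w))=\Tr\big(Re^{-\lambda_*-\sigma w}\big),$$
where $R=i[H-\lambda_*,\lambda_*]$. Since $H-\lambda_*$ has order at most one, $R$ has order at most two, and its coefficients are smooth.

Stationarity gives $f(0)=0$. Differentiating the identity $(\lambda,\cF(\lambda))=0$ at $\lambda_*$ gives $f'(0)=-(w,\cF(\lambda_*))=0$. Finally, the third differential of the holomorphic function $P\mapsto\Tr e^{-P}$ is symmetric, so
$$f''(\sigma)=-\frac d{d\eps}G_{\lambda_*+\sigma w+\eps R}(w,w)\Big|_{\eps=0}.$$
Lemma \ref{lemA}(ii) and Cauchy's estimate in $\eps$ give $|f''|\le C\|w\|_0^2$. Therefore $|d\mathcal E/dt|\le C\mathcal E$, and
\begin{equation}\label{stab}
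\|w(t)\|_0\le Ce^{Ct}\|w(0)\|_0\qquad\text{on }[0,t_1).
\end{equation}

\paragraph{Step 2: The data.} Let $\mu$ be given by Proposition \ref{propwave}, and set
$$\delta=e^{-\sqrt\xi},\qquad m_\xi=\fm(\lambda_*+\delta\mu(0)).$$
By \eqref{wa}, $\|m_\xi-m_*\|_{Y^r}=O(\delta^{1/2})$ for every $r$. Suppose, for a contradiction, that some solution with datum $m_\xi$ satisfies
\begin{equation}\label{contra}
\|m(t)-m_*\|_{Y^{s_*}}\le\delta^{-1/4}\qquad\text{on }[0,T_\xi].
\end{equation}
As long as $m$ has not left the open set $\fm(\cU)$, \eqref{stab} and \eqref{equiv} bound $\|m(t)-m_*\|_{Y^0}$ by $C\delta$. Interpolating with \eqref{contra}, and using $s_*=4s_1$, we get $\|m(t)-m_*\|_{Y^{s_1}}\le C\delta^{11/16}$. For large $\xi$, a continuity argument shows that $m$ never leaves $\fm(\cU)$. Thus
\begin{equation}\label{small}
\|w(t)\|_0\le C\delta,\qquad\|w(t)\|_{s_1}^2\le C\delta^{11/8}\qquad\text{on }[0,T_\xi].
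\end{equation}

\paragraph{Step 3: Testing.} Let $I(t)=(\mu(t),m(t)-m_*)$. By \eqref{coer} and \eqref{wa},
$$I(0)=-\delta\int_0^1G_{\lambda_*+\sigma\delta\mu(0)}(\mu(0),\mu(0))\,d\sigma\le-c\delta .$$
We differentiate $I$ and expand $\fm$ and $\cF$ to first order at $\lambda_*$. With \eqref{weak}, \eqref{defG} and \eqref{wa}, this gives
\begin{align*}
I'(t)&=\big(\partial_t\mu,\fm(\lambda_*+w)-\fm(\lambda_*)\big)+\big(\mu,\cF(\lambda_*+w)-\cF(\lambda_*)\big)\\
&=-G_*\big(\partial_t\mu+i[H,\mu],w\big)+O\big(\xi\|w\|_{s_1}^2\big).
\end{align*}
By \eqref{wc} and \eqref{small},
$$|I(T_\xi)-I(0)|\le C\delta\big(\xi^{-1/6}+\xi^{1/2}\delta^{3/8}\big)=o(\delta).$$
Hence $|I(T_\xi)|\ge c\delta$ for large $\xi$. On the other hand, \eqref{wb} and \eqref{contra} give
$$|I(T_\xi)|\le C\|\mu(T_\xi)\|_{-1}\|m(T_\xi)-m_*\|_{Y^1}\le C\delta^{5/4}.$$
This is the desired contradiction. \qed

\subsection{Proof of Proposition \ref{propwave}}

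We translate $x_1$ so that $\gamma(0)=0$ and $\gamma'(0)\ne0$. In this section, $\Psi$, $n$, $j$ and $u$ are those of $e^{-\lambda_*}$. The function $\Psi$ is smooth with values in $\ell^2$.

\paragraph{Step 1: Adapted coordinates.} Let $x'=(x_2,\dots,x_d)$. We choose eigenfunctions of $\lambda_*$ of the form $e^{iq\cdot x'}\phi(x_1)$, with $\phi$ real and independent of $q_3,\dots,q_d$. Then $u=u_2(x_1)e_2$. Define
$$\Phi_l=\pi\partial_l\Psi\quad(1\le l\le d),\qquad\Phi_0=\pi(\Delta\Psi-2iu\cdot\nabla\Psi).$$
Up to the factors $e^{iq\cdot x'}$, the components of $\Psi,\Phi_0,\Phi_1$ are real and those of $\Phi_2$ are purely imaginary. For $l\ge3$, the symmetry $q_l\to-q_l$ shows that $\Phi_l$ is orthogonal to these four vectors. We have $|\Phi_l|^2=ng_l$, and
$$\langle\Phi_1,\Phi_0\rangle=nh_1,\qquad\langle\Phi_2,\Phi_0\rangle=inh_2,\qquad\langle\Phi_1,\Phi_2\rangle=inh_3,$$
where $h_1,h_2,h_3$ are smooth real functions of $x_1$.

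For $w=(a,b,\beta)$, let $B=nb+\beta j$ and $\sa=\re\langle\Psi,w\Psi\rangle/n$. From \eqref{deflam} we get $\im\langle\Psi,w\Psi\rangle=-\frac12\nabla\cdot B$, and then
\begin{equation}\label{decomp}
w\Psi=\Big(\sa-\frac i{2n}\nabla\cdot B\Big)\Psi-\sum_{l=1}^d\Big(\frac12\partial_l\beta+\frac inB_l\Big)\Phi_l-\frac12\beta\Phi_0 .
\end{equation}
The difference $\sa-a$ is a linear combination of $b$, $\beta$ and $\nabla\beta$ with smooth coefficients. Hence $(a,b,\beta)\mapsto(\sa,B,\beta)$ is an automorphism of each $X^r$, and we use $(\sa,B,\beta)$ as coordinates.

\paragraph{Step 2: The test operators.} Call \emph{profile} a pair of real functions of the form $U=(U_1,U_2)=\re(e^{i\xi x_2}\mathsf U(x_1))$, with $\mathsf U$ smooth and $\mathbb C^2$-valued. Set
$$\Xi=-\frac12\Big[\Big(\partial_1U_1-\frac in\partial_2U_2\Big)\Phi_1+\Big(\partial_2U_1+\frac in\partial_1U_2\Big)\Phi_2+U_1\Phi_0\Big],\qquad\zeta_l=\frac{\langle\Phi_l,\Xi\rangle}n\quad(l=1,2).$$
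Let $\sa_U$ be the mean zero solution of $\Delta\sa_U=2\nabla\cdot\re\zeta$. With $\nabla^\perp=(-\partial_2,\partial_1)$, we define $\mu[U]\in X^\infty$ as the operator with coordinates $(\sa_U,\frac12\nabla^\perp U_2,U_1)$. Then, for every $r$,
\begin{equation}\label{muU}
\mu[U]\Psi=\sa_U\Psi+\Xi,\qquad\|\sa_U\|_{H^r}\le C_r\|U\|_{H^r},\qquad\|\mu[U]\|_r\simeq\|U\|_{H^r}.
\end{equation}

The operator $H$ and the form $G_*$ are invariant under translations in $x'$. So, when $\mu$ is of the form $\mu[U]$, only the modes $e^{\pm i\xi x_2}$ of $w$ contribute to \eqref{wc}. From now on, $w$ contains only these modes, and by density we take it smooth. We can then write
\begin{equation}\label{hodge}
(B_1,B_2)=\tfrac12\nabla^\perp\chi+\nabla\varphi,\qquad Z=(\beta,\chi),\qquad\|Z\|+\|\nabla\varphi\|\le C\|w\|_0 ,
\end{equation}
where $\chi$ and $\varphi$ contain the same modes. The terms $B_l\Phi_l$ with $l\ge3$ in \eqref{decomp} drop out of all the inner products below.

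\paragraph{Step 3: The commutator with $\lambda_*$.} We prove the exact identity
\begin{equation}\label{J}
G_*\big(i[\lambda_*,\mu[U]],w\big)=\frac12\int_\Omega Z\cdot\partial_2\mathbf LU\,dx,\qquad\mathbf L=\mathbf S\Big(\gamma\partial_1+\frac{\gamma'}2\Big)+\mathbf E,\qquad\mathbf S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $\mathbf E(x_1)$ is a smooth real symmetric matrix.

Write $\mu=\mu[U]$. Since $\int_0^1e^{-t\lambda_*}[\lambda_*,\mu]e^{-(1-t)\lambda_*}dt=[\mu,e^{-\lambda_*}]$, the left-hand side of \eqref{J} equals $-2\im\int\langle w\Psi,\mu\Psi\rangle dx$. By \eqref{decomp} and \eqref{muU}, this is
\begin{equation}\label{J2}
\int_\Omega B\cdot(\nabla\sa_U-2\re\zeta)\,dx+\int_\Omega\beta\,\big(\im\langle\Phi_0,\Xi\rangle-\nabla\cdot(n\im\zeta)\big)\,dx .
\end{equation}
The inner products listed in Step 1 give
\begin{align*}
-2\re\zeta_1&=g_1\partial_1U_1-\frac{h_3}n\partial_1U_2+h_1U_1,&-2\re\zeta_2&=g_2\partial_2U_1-\frac{h_3}n\partial_2U_2,\\
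-2\im\zeta_1&=h_3\partial_2U_1-\frac{g_1}n\partial_2U_2,&-2\im\zeta_2&=-h_3\partial_1U_1+\frac{g_2}n\partial_1U_2+h_2U_1,
\end{align*}
and $2\im\langle\Phi_0,\Xi\rangle=\partial_2(h_1U_2+nh_2U_1)$.

The field $\nabla\sa_U-2\re\zeta$ is divergence free by the choice of $\sa_U$. Hence $\varphi$ does not contribute to the first integral in \eqref{J2}, which equals
$$\int_\Omega\chi\,(\partial_1\re\zeta_2-\partial_2\re\zeta_1)\,dx=\frac12\int_\Omega\chi\,\partial_2\Big[\gamma\partial_1U_1+(h_1-g_2')U_1+\Big(\frac{h_3}n\Big)'U_2\Big]dx .$$
The second integral in \eqref{J2} equals
$$\frac12\int_\Omega\beta\,\partial_2\Big[-\gamma\partial_1U_2+(h_1-g_1')U_2+\big((nh_3)'+2nh_2\big)U_1\Big]dx .$$
This proves \eqref{J}, with
$$\mathbf E=\begin{pmatrix}(nh_3)'+2nh_2&h_1-\frac12(g_1+g_2)'\\[1mm] h_1-\frac12(g_1+g_2)'&(h_3/n)'\end{pmatrix}.$$

\paragraph{Step 4: The form $G_*$ on thin profiles.} Let $\mathbf G(x_1)$ be the Gram matrix of the vectors $\Phi_1$ and $i\Phi_2/n$,
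$$\mathbf G=\begin{pmatrix}ng_1&-h_3\\-h_3&g_2/n\end{pmatrix}.$$
It is positive definite by Lemma \ref{lemB}. We claim that, if $U$ is supported in a strip $0\le x_1\le D$ with $D\le1$, then
\begin{equation}\label{Gthin}
G_*(\mu[U],w)=\int_\Omega Z\cdot\mathbf GU\,dx+O\big(\xi^2D^{1/2}\|U\|\,\|w\|_0\big).
\end{equation}

Let $W=(1+\partial_1)^{-1}U$. The kernel of $(1+\partial_1)^{-1}$ on the circle is bounded, so
\begin{equation}\label{thin}
\|U\|_{H^{-1}}\le C\|W\|\le CD^{1/2}\|U\| .
\end{equation}
Lemma \ref{lemA}(ii) and \eqref{muU} give
$$G_*(\mu[U],w)=2\re\int_\Omega\big\langle w\Psi,\lambda_*^{-1}\mu[U]\Psi\big\rangle\,dx+O(\|W\|\,\|w\|_0).$$
Set $\Sigma=W_1\Phi_1+\frac inW_2\Phi_2$. Both $\lambda_*\Sigma$ and $\mu[U]\Psi$ are equal to
$$-\frac12\Big(\partial_1^2W_1\,\Phi_1+\frac in\partial_1^2W_2\,\Phi_2\Big)$$
plus $\sa_U\Psi$ in the second case, and plus terms with at most one derivative of $W$ in $x_1$ and at most two in $x_2$. All these additional terms are $O(\xi^2\|W\|)$ in $H^{-1}$. Hence $\lambda_*^{-1}\mu[U]\Psi-\Sigma=O(\xi^2\|W\|)$ in $H^1$. Since $\|w\Psi\|_{H^{-1}}\le C\|w\|_0$, we may replace $\lambda_*^{-1}\mu[U]\Psi$ by $\Sigma$.

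The vector $\Sigma$ is orthogonal to $\Psi$, and to $\Phi_l$ for $l\ge3$. By \eqref{decomp} and \eqref{hodge}, the remaining part of $w\Psi$ is $-\frac12(\partial_1\beta\,\Phi_1+\frac in\partial_1\chi\,\Phi_2)$, up to terms that are $O(\xi\|w\|_0)$ in $L^2$. Therefore
$$2\re\int_\Omega\langle w\Psi,\Sigma\rangle\,dx=-\int_\Omega\partial_1Z\cdot\mathbf GW\,dx+O(\xi\|W\|\,\|w\|_0).$$
Integrating by parts and using $\partial_1W=U-W$, we obtain \eqref{Gthin}.

\paragraph{Step 5: The commutator with $H-\lambda_*$.} We have $i(H-\lambda_*)=v\partial_2+i(V-A)$. With $\tilde v=v-v(0)$ and $U$ as in Step 4,
$$i\big[H-\lambda_*,\mu[U]\big]-v(0)\,\mu[\partial_2U]=\tilde v\,\mu[\partial_2U]+\big[\tilde v,\mu[U]\big]\partial_2+i\big[V-A,\mu[U]\big].$$
This is a symmetric operator of order two. The coefficients of $\mu[U]$ are combinations of $U$, $\nabla U$ and $\sa_U$ with smooth factors. So the coefficients of the last two terms are $O(\|U\|)$ in $H^{-1}$. Those of the first term are $O(\xi\|\tilde vU\|+\xi\|U\|_{H^{-1}})$ in $H^{-1}$. Since $|\tilde v|\le CD$ on the support of $U$, \eqref{thin} and Lemma \ref{lemA}(ii) yield
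\begin{equation}\label{Ycomm}
G_*\big(i[H-\lambda_*,\mu[U]],w\big)=v(0)\,G_*(\mu[\partial_2U],w)+O\big((1+\xi D^{1/2})\|U\|\,\|w\|_0\big).
\end{equation}

\paragraph{Step 6: The wave packet.} We look for a profile of the form
$$U(t,x)=\re\Big(e^{i\xi(x_2-v(0)t)}\,\mathsf U(\xi t,x_1)\Big),\qquad\mathsf U(\sigma,x_1)=x_1^{-1/2}\,\Upsilon(\sigma,\log x_1),$$
supported in $x_1>0$. The map $\Upsilon\mapsto\mathsf U$ preserves the $L^2$ norm, and it sends $\partial_y$ to $x_1\partial_1+\frac12$, where $y=\log x_1$. Steps 3 to 5 suggest solving $\mathbf G\partial_\sigma\mathsf U+\frac i2\mathbf L\mathsf U=0$. Replace $\mathbf G$, $\mathbf E$ and $\gamma'$ by their values at $0$, and $\gamma$ by $\gamma'(0)x_1$. The operator becomes
$$\mathbf P=\mathbf G(0)\partial_\sigma+\mathbf A_1\partial_y+i\mathbf A_0,\qquad\mathbf A_1=\tfrac i2\gamma'(0)\mathbf S,\qquad\mathbf A_0=\tfrac12\mathbf E(0).$$
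The matrices $\mathbf A_0$ and $\mathbf A_1$ are Hermitian. Because $\gamma'(0)\ne0$, the matrix $\mathbf A_1$ has one positive and one negative eigenvalue.

Let $\omega(\eta)$ be the smaller root of $\det(\eta\mathbf A_1+\mathbf A_0-\omega\mathbf G(0))=0$. For large $\eta>0$ this root is simple, and $\omega(\eta)/\eta$ has a negative limit. We can thus fix $\eta$ such that the root is simple and $\omega'(\eta)=-\kappa<0$. Let $\mathbf e(\eta)\neq 0$ be a smooth null vector of $\mathbf M=\eta\mathbf A_1+\mathbf A_0-\omega\mathbf G(0)$. Differentiating $\mathbf M\mathbf e=0$ in $\eta$ gives
\begin{equation}\label{eig}
\mathbf M\mathbf e'+(\kappa\mathbf G(0)+\mathbf A_1)\mathbf e=0 .
\end{equation}
Take a nonzero $f_0\in C_c^\infty(-2,-1)$. Set $L=\xi^{1/3}$, $f(y)=L^{-1/2}f_0(y/L)$, and
$$\Upsilon(\sigma,y)=e^{i(\eta y-\omega\sigma)}\big(f(y+\kappa\sigma)\,\mathbf e-if'(y+\kappa\sigma)\,\mathbf e'\big).$$
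By \eqref{eig},
$$\mathbf P\Upsilon=-ie^{i(\eta y-\omega\sigma)}f''(y+\kappa\sigma)\,(\kappa\mathbf G(0)+\mathbf A_1)\mathbf e',\qquad\text{so that}\quad\|\mathbf P\Upsilon\|_{L^2}\le CL^{-2}.$$
Moreover, $c\le\|\Upsilon\|_{L^2}\le C$, and each derivative of $\Upsilon$ is bounded in $L^2$. The function $\mathsf U(\sigma)$ is supported in
$$e^{-2L-\kappa\sigma}\le x_1\le D(\sigma):=e^{-L-\kappa\sigma}.$$
On this support, $\mathbf G$, $\mathbf E$, $\gamma'$ and $\gamma/x_1$ differ from their values at $0$ by $O(D)$. Therefore
\begin{equation}\label{res}
\Big\|\mathbf G\big(\partial_t+v(0)\partial_2\big)U+\frac12\partial_2\mathbf LU\Big\|\le C\xi\,(L^{-2}+e^{-L})\le C\xi^{1/3}.
\end{equation}

\paragraph{Step 7: Conclusion.} Let $\mu(t)=\mu[U(t)]$ and $T_\xi=3/(\kappa\sqrt\xi)$. The bounds \eqref{wa} follow from \eqref{muU}, since each spatial derivative of $U(0)$ costs at most a factor $C(\xi+e^{2L})$. We have $D(\xi T_\xi)\le e^{-3\sqrt\xi}$, so \eqref{wb} follows from \eqref{muU} and \eqref{thin}.

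Finally, we add \eqref{J} and \eqref{Ycomm}, and apply \eqref{Gthin} to the profile $(\partial_t+v(0)\partial_2)U$, whose norm is $O(\xi)$. This gives
$$G_*\big(\partial_t\mu+i[H,\mu],w\big)=\int_\Omega Z\cdot\Big(\mathbf G\big(\partial_t+v(0)\partial_2\big)U+\frac12\partial_2\mathbf LU\Big)dx+O\big((1+\xi^3e^{-L/2})\|w\|_0\big).$$
Together with \eqref{res} and \eqref{hodge}, this proves \eqref{wc}. \qed

\subsection{Proof of Proposition \ref{propdeg}}

For a potential $W$ on the circle $\mathbb R/\ell\mathbb Z$, we denote by $K_W(x,y)$ the kernel of $\exp(\frac12\partial^2-W)$. In this section, $x$ stands for $x_1$.

\paragraph{Case (ii).} The equilibrium is stationary, and its kernel is a product of one-dimensional kernels. By \eqref{defg}, $g_l$ is the value on the diagonal of $\partial_{x_l}\partial_{y_l}$ applied to the logarithm of this kernel. Hence
$$\gamma(x)=\partial_x\partial_y\log\frac{K_V(x,y)}{K_0(x,y)}\Big|_{y=x}.$$
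With $\mathsf b$ a Brownian bridge on $[0,1]$, the Feynman--Kac formula reads
$$K_V(\ell X,\ell Y)=\sum_{N\in\mathbb Z}\frac{e^{-\ell^2(X-Y-N)^2/2}}{\sqrt{2\pi}}\;\mathbb E\exp\Big(-\int_0^1V_0\big((1-\sigma)X+\sigma(Y+N)+\mathsf b_\sigma/\ell\big)d\sigma\Big).$$
For $|X-Y|\le1/4$, the terms with $N\ne0$ are exponentially small relative to the term $N=0$, together with their derivatives. So, as $\ell\to\infty$,
$$\log\frac{K_V}{K_0}(\ell X,\ell Y)\longrightarrow-\int_0^1V_0\big((1-\sigma)X+\sigma Y\big)\,d\sigma\qquad\text{in }C^3 .$$
It follows that $\ell^2\gamma(\ell X)\to-V_0''(X)/6$ in $C^1$. Thus $\gamma$ has a simple zero for large $\ell$.

\paragraph{Case (i), Step 1: Stationary shear flows.} For a layered state, the moments and fluxes depend only on $x$. Moreover $j_1=Q_1=0$ and $\Pi_{1l}=0$ for $l\ge2$, since the eigenfunctions can be chosen real in $x$. So stationarity reduces to $(\Pi_{11}-\frac14n'')'=0$.

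On the mode $e^{ipx_2}$, the potential acting in the variable $x$ is $W=A-pv$, up to a constant. A real eigenfunction of $-\frac12\partial^2+W$ satisfies $(\phi'^2-\frac14(\phi^2)'')'=-W'\phi^2$. Summing over eigenfunctions, we find that $\lambda_*$ is stationary if and only if
\begin{equation}\label{statio}
A'=u_2v' .
\end{equation}

Let $\Gamma=\frac{2\pi}\ell\mathbb Z$. Take an odd real trigonometric polynomial $F$ and a positive $\Lambda\in\Gamma$, both to be chosen later. Set $f(x)=F'(\Lambda x)$ and $v=\eps f$. We look for an even $A$ with mean zero. Then $u_2$ is even, so $u_2f'$ is odd, and \eqref{statio} reads
$$A=\eps\,\partial^{-1}(u_2f'),$$
where $\partial^{-1}$ is the primitive with mean zero. By Lemma \ref{lemA}(i), $u_2\in H^s$ is analytic in $(\eps,A)\in\mathbb R\times H^{s-1}$ near the origin, for each $s\ge s_0$. The implicit function theorem gives a unique small solution $A(\eps)$. It is analytic near $\eps=0$ in each Sobolev space, and $A(0)=0$.

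For fixed small $\eps$, this solution is smooth. Indeed, if $A\in H^r$, the eigenfunctions are bounded in $H^{r+2}$ by powers of the eigenvalues. Then $u_2\in H^{r+2}$ and $A\in H^{r+3}$. We have thus constructed stationary layered states that tend to $H_0$ in every $X^r$ as $\eps\to0$.

\paragraph{Step 2: Expansion in $\eps$.} Let $\mathcal Z=\sum_{q\in\Gamma}e^{-q^2/2}$. Let $\theta_0>0$ and $\theta_1>0$ be the mean and the variance of $q^2$ for the probability $e^{-q^2/2}/\mathcal Z$ on $\Gamma$. We expand in powers of $W$:
$$\frac{K_W(x,x)}{K_0(x,x)}=1+n_1[W]+n_2[W]+\cdots,\qquad\frac{\partial_x\partial_yK_W(x,x)}{K_0(x,x)}=\theta_0+p_1[W]+p_2[W]+\cdots .$$
Take $W=A-\eps pf$ and average over $p\in\Gamma$ with the same probability. Odd powers of $p$ average to zero. We get $u_2=-\eps\theta_0n_1[f]+O(\eps^2)$, and then
$$A=\eps^2A_2+O(\eps^3),\qquad A_2=-\theta_0\,\partial^{-1}(n_1[f]f').$$
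Up to a common constant factor and to errors $O(\eps^3)$,
\begin{align*}
n&=1+\eps^2\big(\theta_0n_2[f]+n_1[A_2]\big),\\
\Pi_{11}&=\theta_0+\eps^2\big(\theta_0p_2[f]+p_1[A_2]\big),\\
\Pi_{22}&=\theta_0+\eps^2\big((\theta_0^2+\theta_1)n_2[f]+\theta_0n_1[A_2]\big).
\end{align*}
By \eqref{defg}, $\gamma=\eps^2\gamma_2+O(\eps^3)$ in $C^1$, where
\begin{equation}\label{gam2}
\gamma_2=\theta_0p_2[f]-(\theta_0^2+\theta_1)n_2[f]+p_1[A_2]-\theta_0n_1[A_2]+\theta_0^2\,n_1[f]^2 .
\end{equation}
It remains to choose $F$ and $\Lambda$ so that $\gamma_2$ has a simple zero.

\paragraph{Step 3: The limit $\Lambda\to\infty$.} Let $W=\sum_{\iota\ne0}W_\iota e^{i\iota\Lambda x}$ be a finite sum. For $N=1,2$, Duhamel's formula gives
$$n_N[W]=\frac{(-1)^N}{\mathcal Z}\sum_{\iota_1,\dots,\iota_N}W_{\iota_1}\cdots W_{\iota_N}\,e^{i(\iota_1+\dots+\iota_N)\Lambda x}\sum_{q_0\in\Gamma}\mathsf I(q_0,\dots,q_N),$$
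where $q_l=q_{l-1}-\iota_l\Lambda$ and
$$\mathsf I(q_0,\dots,q_N)=\int_{t_l\ge0,\ t_0+\dots+t_N=1}\exp\Big(-\frac12\sum_{l=0}^Nt_lq_l^2\Big)\,dt_1\cdots dt_N .$$
The same formula with an additional factor $q_0q_N$ gives $p_N[W]$.

The terms in which all the $|q_l|$ exceed $\Lambda/4$ contribute $O(e^{-c\Lambda^2})$. In each of the other terms, exactly one value $q$ among the $q_l$ satisfies $|q|\le\Lambda/4$. It occurs once, except when $N=2$ and $q_0=q_2=q$. In both cases,
$$\mathsf I\le e^{-q^2/2}\prod_{l:\ q_l\ne q}\frac2{q_l^2-q^2},\qquad q_l^2-q^2\ge\frac{\Lambda^2}2,$$
and the two sides of the first inequality are equivalent as $\Lambda\to\infty$ with $q$ fixed.

For $N=1$, it follows that $n_1[e^{i\iota\Lambda x}]=O(\Lambda^{-2})$ and $p_1[e^{i\iota\Lambda x}]=O(\Lambda^{-1})$. In particular, the coefficients of $A_2$ are $O(\Lambda^{-2})$. So the last three terms in \eqref{gam2} have coefficients $O(\Lambda^{-3})$.

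For $N=2$, dominated convergence gives
$$\frac{\Lambda^2}{\mathcal Z}\sum_{q_0}\mathsf I\to\frac2{\iota_1^2}\mathbf 1_{\iota_1+\iota_2=0},\qquad\frac{\Lambda^2}{\mathcal Z}\sum_{q_0}q_0q_2\,\mathsf I\to\frac{2\theta_0}{\iota_1^2}\mathbf 1_{\iota_1+\iota_2=0}-\frac4{\iota_1\iota_2}.$$
The indicator functions come from the case $q_0=q_2=q$, and the last term from the case $q_1=q$. Now $f_\iota=i\iota F_\iota$. Writing $y=\Lambda x$, and $\overline{F^2}$ for the mean of $F^2$, we obtain
$$\Lambda^2n_2[f]\to2\overline{F^2},\qquad\Lambda^2p_2[f]\to4F(y)^2+2\theta_0\overline{F^2}.$$
All these functions are trigonometric polynomials in $y$ of bounded degree. Hence
$$\Lambda^2\gamma_2(y/\Lambda)\longrightarrow4\theta_0F(y)^2-2\theta_1\overline{F^2}\qquad\text{in }C^1 .$$

Choose $F(y)=\sum_{l=1}^{N_0}\sin ly$ with $N_0>1+\theta_1/\theta_0$. Then $\overline{F^2}=N_0/2$. On $[0,\pi/(2N_0)]$ we have $F'>0$, and $F$ increases from $0$ to at least $N_0/2$. The limit above therefore has a simple zero. So does $\gamma_2$ for a large fixed $\Lambda$, and then $\gamma$ for all small $\eps\ne0$. \qed

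\subsection{Proof of Theorem \ref{thclos}}

By Lemma \ref{lemA}(i), the maps $\lambda\mapsto e^{-\lambda}\in\cK^s$ and $\lambda\mapsto\fm(\lambda)\in Y^s$ are analytic near $\lambda_0$ in $X^s$. By \eqref{defG}, the differential of $\fm$ is the restriction to $X^s$ of $-\mathsf G_\lambda$, where $\mathsf G_\lambda:X^0\to Y^0$ is the operator associated with the form $G_\lambda$. Lemma \ref{lemB} and the Lax--Milgram theorem show that $\mathsf G_{\lambda_0}$ is invertible.

We check that its inverse maps $Y^s$ into $X^s$. Let $f\in Y^s$ and $w=\mathsf G_{\lambda_0}^{-1}f$, and let $\mathcal T_y$ be the translation by $y\in\mathbb R^d$. For small $y$,
$$\mathcal T_yw=\mathsf G_{\mathcal T_y\lambda_0}^{-1}\,\mathcal T_yf .$$
Since $\lambda_0$ is smooth, Lemma \ref{lemA}(ii) shows that $y\mapsto\mathsf G_{\mathcal T_y\lambda_0}^{-1}$ is smooth in operator norm. The map $y\mapsto\mathcal T_yf$ is $C^s$ with values in $Y^0$. Hence $y\mapsto\mathcal T_yw$ is $C^s$ with values in $X^0$, which means that $w\in X^s$. The differential of $\fm$ at $\lambda_0$ is thus an isomorphism from $X^s$ to $Y^s$, and the analytic inverse function theorem applies.

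Finally, let $m=\fm(\lambda)$, and let $\varrho$ be a density operator with $m[\varrho]=m$. Then $\Tr(\lambda\varrho)=(\lambda,m)=\Tr(\lambda e^{-\lambda})$, the first trace being understood in the sense of forms. The Gibbs variational principle states that
$$S(\varrho)+\Tr(\lambda\varrho)\ge S(e^{-\lambda})+\Tr(\lambda e^{-\lambda}),$$
with equality only for $\varrho=e^{-\lambda}$. So $e^{-\lambda}$ is the unique solution of \eqref{min}. \qed

\subsection{Proof of Theorem \ref{th1d}}

Here $Y^s=H^{s+1}\times H^s\times H^s$, and primes denote derivatives in $x$. We use the unknown $\sy=(\sr,u,\theta)$, where $\sr=\log n$ and $\theta=g_1=2k/n-u^2-\sr'^2/4$. The map $m\mapsto\sy$ is an analytic change of variables in $Y^s$. Near $m_0$, the functions $n$ and $\theta$ are bounded below by Lemma \ref{lemB}. Let $\sy_0$ correspond to $m_0$.

\paragraph{Step 1: The equations.} Set
$$z=u-\tfrac i2\sr',\qquad\Phi=\pi\Psi'=\Psi'-iz\Psi,\qquad\text{so that}\quad|\Phi|^2=n\theta .$$
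Since $\Pi=2k$, the first two equations of \eqref{QE} are equivalent to
\begin{equation}\label{eqz}
\partial_t\sr+u\sr'+u'=0,\qquad\partial_tz+zz'-\tfrac i2z''+\theta'=F_1:=-\theta\sr'-V' .
\end{equation}
By definition, $\cF$ is the variation of the moments induced by $\partial_t\Psi=-iH\Psi$. For this variation, $\partial_t\Phi=\frac i2\Phi''-z'\Phi-iV\Phi$ modulo multiples of $\Psi$. The third equation of \eqref{QE} can therefore be replaced by
\begin{equation}\label{eqth}
\partial_t(n\theta)+\big(\im\langle\Phi,\Phi'\rangle\big)'+2n\theta u'=0 .
\end{equation}

\paragraph{Step 2: The flux.} Let $\tilde n$ and $\tilde j$ be the density and the current of $\lambda e^{-\lambda}$. By Lemma \ref{lemA}(i), $\tilde n\in H^{s+1}$ and $\tilde j\in H^s$ are analytic functions of $\sy\in Y^s$. For each eigenfunction $\phi$ of $\lambda$, the function $\beta\im(\bar\phi\phi')+b|\phi|^2$ is constant in $x$. Hence so are
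$$J=\beta j+bn,\qquad\tilde J=\beta\tilde j+b\tilde n .$$
We have $\langle\Phi,\lambda\Psi\rangle=\frac n2(\tilde n/n)'-i(\tilde j-u\tilde n)$ and $\beta(\tilde j-u\tilde n)=\tilde J-J\tilde n/n$. Expressing $\Psi''$ by means of \eqref{deflam}, we also have
$$\langle\Phi,\Phi'\rangle=-\Big(\frac{\beta'+2ib}\beta+iz\Big)n\theta-\frac2\beta\langle\Phi,\lambda\Psi\rangle .$$
The real part of the left-hand side is $\frac12(n\theta)'$. With $\eta=\beta n\sqrt\theta$, the real part of this identity becomes
$$(\log\eta)'=-\frac{(\tilde n/n)'}{\beta\theta}.$$
So $\eta$ is an analytic function of $\sy$ with values in $H^{s+1}$. It has one more derivative than $\beta$ and $\theta$. The imaginary part of the identity gives
$$\im\langle\Phi,\Phi'\rangle=nu\theta+f_1\theta^{3/2}+f_2\theta,\qquad f_1=-\frac{2Jn}\eta,\qquad f_2=\frac{2n(n\tilde J-\tilde nJ)}{\eta^2},$$
with $f_1,f_2\in H^{s+1}$. Thus \eqref{eqth} reads
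\begin{equation}\label{eqth2}
\partial_t\theta+f\theta'+2\theta u'=F_2,\qquad f=u+\frac{\frac32f_1\sqrt\theta+f_2}n,\qquad F_2=-\frac{f_1'\theta^{3/2}+f_2'\theta}n .
\end{equation}
The functions $f$, $F_1$, $F_2$ are analytic maps from a neighborhood of $\sy_0$ in $Y^s$ to $H^s$. The same holds with $s-1$ in place of $s$.

\paragraph{Step 3: A linear estimate.} Let $0\le\eps\le1$. Consider a complex function $\hat z$ and a real function $\hat\theta$ such that
\begin{equation}\label{lin}
\partial_t\hat z+z\hat z'-\tfrac i2\hat z''+\hat\theta'+\eps\hat z''''=R_1,\qquad\partial_t\hat\theta+f\hat\theta'+2\theta\re\hat z'+\eps\hat\theta''''=R_2 .
\end{equation}
We assume that $\hat z,\hat\theta\in L^2_tH^1$ if $\eps=0$, and $\hat z,\hat\theta\in L^2_tH^2$ if $\eps>0$. We also assume that $\sy$ stays close to $\sy_0$ in $Y^{s-1}$, with $\partial_tn$ and $\partial_t\theta$ bounded. Then
\begin{equation}\label{en}
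\frac{d\mathcal N}{dt}\le C\big(\mathcal N+\|R_1\|^2+\|R_2\|^2\big),\qquad\mathcal N=\int_\Omega\Big(n|\hat z|^2+\frac n{2\theta}\hat\theta^2\Big)dx,
\end{equation}
uniformly in $\eps$.

Indeed, $n(z\hat z'-\frac i2\hat z'')=nu\hat z'-\frac i2(n\hat z')'$, and the last term does not contribute to $d\mathcal N/dt$. The two coupling terms add up to $-2\int n(\hat\theta\re\hat z)'dx$. This and the transport terms are $O(\mathcal N)$ after an integration by parts. The terms in $\eps$ are at most $C\eps\mathcal N$, after two integrations by parts and an interpolation.

\paragraph{Step 4: Existence and uniqueness.} Add $\eps\partial_x^4$ to the equations for $\sr$, $u$ and $\theta$. The remaining terms define a Lipschitz map from a small ball $\|\sy-\sy_0\|_{Y^s}<\delta$ to $Y^{s-2}$. For $\eps>0$, the contraction principle gives a solution in $C_tY^s\cap L^2_tY^{s+2}$, which exists as long as it stays in this ball.

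The pair $(\hat z,\hat\theta)=\partial_x^s(z-z_0,\theta-\theta_0)$, where $z_0,\theta_0$ correspond to $\sy_0$, solves \eqref{lin}. The right-hand sides consist of $\partial_x^sF_1$, $\partial_x^sF_2$, the commutators $[\partial_x^s,z]z'$, $[\partial_x^s,f]\theta'$, $[\partial_x^s,\theta]u'$, and terms involving derivatives of the smooth function $\sy_0$. All are bounded in $L^2$. Moreover, $\partial_t\sy$ is bounded in $Y^{s-4}$. By \eqref{en},
$$\frac d{dt}\big(\mathcal N+\|\sy-\sy_0\|^2\big)\le C,\qquad\text{and}\qquad\mathcal N+\|\sy-\sy_0\|^2\simeq\|\sy-\sy_0\|_{Y^s}^2 .$$
So data in a smaller ball generate solutions that stay in the ball of radius $\delta/2$ up to a time $T$ independent of $\eps$. By Ascoli's theorem, a subsequence converges in $C([0,T];Y^{s-1})$ as $\eps\to0$. The limit solves \eqref{eqz} and \eqref{eqth2}, with the same bound in $Y^s$.

Finally, let $\sy^1,\sy^2$ be two solutions that are bounded in $Y^s$ and close to $\sy_0$ in $Y^{s-1}$. The pair $\partial_x^{s-1}(z^1-z^2,\theta^1-\theta^2)$ solves \eqref{lin} with $\eps=0$ and the coefficients of $\sy^1$. By Step 2 and the bound on $\sy^2$ in $Y^s$, the right-hand sides are $O(\|\sy^1-\sy^2\|_{Y^{s-1}})$ in $L^2$, and so is $\partial_t(\sy^1-\sy^2)$. Estimate \eqref{en} and Gronwall's lemma give
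$$\|\sy^1(t)-\sy^2(t)\|_{Y^{s-1}}\le C\|\sy^1(0)-\sy^2(0)\|_{Y^{s-1}} .$$
This is the Lipschitz dependence. It also gives uniqueness by a continuity argument, since any solution bounded in $Y^s$ is continuous in $Y^{s-1}$. \qed

\section{Appendix}

In both lemmas, $e^{-\lambda_0}$ is a smooth quantum Maxwellian, and $\lambda_0\ge2$ as in Remark \ref{shift}. The first lemma gives the dependence on the multipliers and the behavior of $G_P$ at high frequency.

\begin{lemma}\label{lemA}
Let $s\ge s_0$. There is an open ball $\cB\subset\cD^s$ centered at $\lambda_0$ with the following properties.
\begin{enumerate}
\item[(i)] For each $N\ge0$, the map $P\mapsto P^Ne^{-tP}$ is holomorphic and bounded from $\cB$ to $\cK^s$, uniformly in $t\in[\frac12,1]$.
\item[(ii)] The form $G_P$ extends to a bounded bilinear form on $\cD^0$, which is a bounded holomorphic function of $P\in\cB$. Moreover,
$$\big|G_P(w,\mu)-\Tr(P^{-1}we^{-P}\mu)-\Tr(P^{-1}\mu e^{-P}w)\big|\le C\|w\|_{-1}\|\mu\|_{-1}.$$
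\end{enumerate}
\end{lemma}

\begin{proof}
Since $s-1>d/2$, multiplication by a function in $H^{s-1}$ is bounded on $H^r$ for $|r|\le s-1$. Applying this to an element of $\cD^s$ and to its adjoint, we see that it maps $H^{r+2}$ to $H^r$ for $-s-1\le r\le s-1$.

Consider the complex numbers $z$ outside the open sector $|\arg(z-1)|<\pi/4$. For such $z$, the spectral theorem and the ellipticity of $\lambda_0$ give
$$\|(\lambda_0-z)^{-1}\|_{H^r\to H^{r+2}}+|z|\,\|(\lambda_0-z)^{-1}\|_{H^r\to H^r}\le C .$$
If $\cB$ is small, a Neumann series extends this bound to all $P\in\cB$, for $r$ in the above range, with holomorphic dependence on $P$. By the usual contour integral, $e^{-tP}$ is an analytic semigroup on $L^2$. The operators $e^{-tP}$ for $0\le t\le1$, and $P^Ne^{-tP}$ for $\frac12\le t\le1$, are bounded on $L^2$ and holomorphic in $P$.

The operator $P^{-s-1}$ maps $H^{-s-1}$ to $L^2$, and $L^2$ to $H^{s+1}$. Since $P^{-1}$ maps $L^2$ to $H^2$, it belongs to the Schatten class of exponent $d$, and $P^{-d}$ is trace class. Item (i) follows from the factorization
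$$P^Ne^{-tP}=P^{-s-1}\,P^{-d}\,\big(P^{N+d+2s+2}e^{-tP}\big)\,P^{-s-1}.$$

For (ii), take $w$ and $\mu$ with smooth coefficients, and write $\mathsf T(B,K)=\Tr(BwK\mu)$. If $K$ is as in \eqref{svd}, then $\mathsf T(B,K)=\sum_p(\mu^*h_p,Bwf_p)$. For $r=0$ and $r=-1$, we have $\|wf\|_{H^{r-1}}\le C\|w\|_r\|f\|_{H^{s+1}}$, and likewise for $\mu^*$. Hence
\begin{equation}\label{Tb}
|\mathsf T(B,K)|\le C\,\|B\|_{H^{r-1}\to H^{1-r}}\,\|K\|_{\cK^s}\,\|w\|_r\|\mu\|_r .
\end{equation}
The form $G_P(w,\mu)$ is the sum of $\int_0^{1/2}\mathsf T(e^{-tP},e^{-(1-t)P})\,dt$ and of the same expression with $w$ and $\mu$ exchanged. Two integrations by parts in $t$ turn this integral into
\begin{multline*}
\mathsf T(P^{-1},e^{-P})-\mathsf T(P^{-1}e^{-P/2},e^{-P/2})\\
-\Big[\mathsf T\big(P^{-2}e^{-tP},Pe^{-(1-t)P}\big)\Big]_0^{1/2}+\int_0^{1/2}\mathsf T\big(P^{-2}e^{-tP},P^2e^{-(1-t)P}\big)\,dt .
\end{multline*}
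The first term is bounded by \eqref{Tb} with $r=0$. In all the other terms, the first argument has the form $P^{-1}B_0P^{-1}$ with $B_0$ bounded on $L^2$. It therefore maps $H^{-2}$ to $H^2$, and \eqref{Tb} applies with $r=-1$. Every term is holomorphic in $P$, and we conclude by density.
\end{proof}

The second lemma shows that the relative entropy controls the norm of $X^0$.

\begin{lemma}\label{lemB}
Let $\Psi$ be associated with $e^{-\lambda_0}$. At every point $x$, the vectors $\partial^\alpha\Psi(x)$, $|\alpha|\le2$, are linearly independent over $\mathbb C$. Moreover, $G_{\lambda_0}(w,w)\ge c\|w\|_0^2$ for all $w\in X^0$.
\end{lemma}

\begin{proof}
Let $(\lambda_p,\phi_p)$ be the eigenvalues and eigenfunctions of $\lambda_0$. A linear relation between the vectors $\partial^\alpha\Psi(x)$ defines a distribution supported at $x$ that vanishes on every $\phi_p$. The span of the $\phi_p$ is dense in $C^\infty(\Omega)$, so the relation is trivial.

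Consequently, there are smooth $\ell^2$-valued functions $\Psi_\alpha$ such that $\langle\Psi_\alpha,\partial^{\alpha'}\Psi\rangle=\delta_{\alpha\alpha'}$. The coefficients of $w=\sum c_\alpha\partial^\alpha$ are then $c_\alpha=\langle\Psi_\alpha,w\Psi\rangle$. For symmetric $w$, this gives $\|w\|_0\le C\|w\Psi\|_{H^{-1}}$. On the other hand, for smooth $w$,
\begin{align*}
G_{\lambda_0}(w,w)&=\sum_{p,q}|(\phi_q,w\phi_p)|^2\int_0^1e^{-t\lambda_q-(1-t)\lambda_p}\,dt\\
&\ge\sum_{p,q}\frac{e^{-\lambda_p}}{2\lambda_q}|(\phi_q,w\phi_p)|^2=\frac12\|\lambda_0^{-1/2}w\Psi\|^2\ge c\|w\Psi\|_{H^{-1}}^2 .
\end{align*}
The general case follows by density.
\end{proof}

\end{document}
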